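\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.1em,itemsep=2pt}
\newcommand{\parhead}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title[Connected maximin shares of chores on arbitrary graphs]{Connected maximin share allocations of chores on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
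Anholcer, Bartkowiak, Bosek, Grytczuk, Lonc, and Rz\k{a}\.zewski proved that chores on a tree can always be divided into connected bundles meeting every agent's maximin share. They asked what can be guaranteed on other graphs if the benchmark partitions have fewer parts, or if the share is only approximated. For additive costs, we determine the order of the optimal number of parts over all connected graphs: $n$ agents can always receive connected bundles meeting their $1$-out-of-$q$ maximin shares for $q=(\sqrt2-o(1))\sqrt{n\ln n}$, and this can fail for $q=(\sqrt{2e}+o(1))\sqrt{n\ln n}$. Thus the linear guarantees known for trees, cycles, and complete graphs do not extend to all graphs. If the shares may be exceeded by a factor of $1+\varepsilon$, then $q=\Omega(\varepsilon n)$ is attainable on every graph. For the usual share, with $q=n$, we show that no ratio smaller than $2$ can be guaranteed, and that $2$ is the optimal ratio on square grids. The proof of the main theorem reduces an arbitrary graph to a fractional assignment problem on a small set of hubs, which we solve by convex duality and a random choice of thresholds.
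\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that chores are located at the vertices of a connected graph $G$, and that $n$ agents must divide all of them into connected bundles. This model was proposed for goods by Bouveret, Cechl\'arov\'a, Elkind, Igarashi, and Peters~\cite{BCEIP}, and for chores by Bouveret, Cechl\'arov\'a, and Lesca~\cite{BCL}. Following Budish~\cite{Budish}, one compares an agent's bundle with the worst part of a partition of the agent's own choice. If agent $i$ has cost function $\kappa_i$, its \emph{connected $1$-out-of-$q$ maximin share} is
\begin{equation}
 \MMS_i(G,q)=\min_{\cP}\ \max_{P\in\cP}\ \kappa_i(P),
 \label{eq:mms}
\end{equation}
with the minimum taken over all partitions of $V(G)$ into at most $q$ connected sets. The choice $q=n$ gives the usual maximin share (MMS). Smaller values of $q$ give more lenient benchmarks, known as \emph{ordinal} approximations.

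Answering a question of Xiao, Qiu, and Huang~\cite{XQH}, Anholcer et al.~\cite{ABBGLR} showed that on a tree all agents can be held to $\MMS_i(G,n)$ simultaneously. They extended this to graphs with no cycle of length at least four. On longer cycles the statement can fail, even for additive costs~\cite{XQH}. For the remaining graphs, they raised two questions~\cite[Problem~9.2]{ABBGLR}: how far the number of parts must be reduced, and how well the share can be approximated.

We study both questions for additive costs. We answer the first, up to a constant factor, for the class of all connected graphs: the right number of parts is $\Theta(\sqrt{n\log n})$. For the second, we prove a lower bound of $2$ and match it on a class that contains all grids and all $3$-connected planar graphs.

\subsection{Main results}
\label{sec:results}

Throughout, $G$ is a finite connected graph and $[n]=\{1,\ldots,n\}$. A \emph{connected set} is a nonempty vertex set inducing a connected subgraph, and a \emph{connected partition} is a partition of $V(G)$ into connected sets. A \emph{connected allocation} is a family $(B_i)_{i\in[n]}$ of disjoint sets with union $V(G)$, each of which is connected or empty. Unless stated otherwise, costs are nonnegative and additive.

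Let $\nu(q)$ be the least $n$ such that, for every connected graph $G$ and all costs $\kappa_1,\ldots,\kappa_n$, some connected allocation satisfies $\kappa_i(B_i)\le\MMS_i(G,q)$ for every $i$. Any larger number of agents also suffices, since the additional agents can receive empty bundles.

\begin{theorem}[Ordinal shares on arbitrary graphs]
\label{thm:ordinal}
As $q\to\infty$,
\[
 \Bigl(\frac1{4e}-o(1)\Bigr)\frac{q^2}{\ln q}\ \le\ \nu(q)\ \le\ \Bigl(\frac14+o(1)\Bigr)\frac{q^2}{\ln q}.
\]
The lower bound holds already for bipartite graphs.
\end{theorem}

Equivalently, the largest $q$ that can be guaranteed to $n$ agents on every graph lies between $(\sqrt2-o(1))\sqrt{n\ln n}$ and $(\sqrt{2e}+o(1))\sqrt{n\ln n}$. We are not aware of an earlier proof that $\nu(q)$ is finite for all $q$. An arbitrarily small multiplicative tolerance changes the growth from nearly quadratic to linear.

\begin{theorem}[Ordinal shares with a tolerance]
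\label{thm:eps}
\leavevmode
\begin{enumerate}
\item Let $0<\varepsilon\le1$ and $n\ge56q/\varepsilon$. For every connected graph $G$ and all costs $\kappa_1,\ldots,\kappa_n$, some connected allocation satisfies $\kappa_i(B_i)\le(1+\varepsilon)\MMS_i(G,q)$ for every $i$.
\item The factor $56/\varepsilon$ in \textup{(a)} cannot be replaced by a function that is $o(\varepsilon^{-1/2})$ as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}

Our third result concerns the case $q=n$. A connected allocation is \emph{$\alpha$-MMS} if $\kappa_i(B_i)\le\alpha\MMS_i(G,n)$ for every $i$.

\begin{theorem}[Ratio two]
\label{thm:two}
\leavevmode
\begin{enumerate}
\item If $G$ has a spanning tree of maximum degree at most three, then a connected $2$-MMS allocation exists for any number of agents and any costs.
\item There is a constant $c$ such that, for every sufficiently large $n$, some instance with $n$ agents on a square grid has no connected $(2-c/\ln n)$-MMS allocation.
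\end{enumerate}
In particular, the optimal ratio on square grids is exactly $2$.
\end{theorem}

Part~(a) is a short consequence of the theorem of~\cite{ABBGLR}. It applies to grids, which have Hamiltonian paths, and to $3$-connected planar graphs, by a theorem of Barnette~\cite{Barnette}. The substance is in part~(b); the best earlier lower bound known to us, on any graph, is $7/6$~\cite{XQH}. We have not been able to decide whether the ratio $2$ is attainable on all graphs.

The upper bound in Theorem~\ref{thm:ordinal} rests on a statement about fractional assignments. A \emph{hub system} consists of a finite set $S$ of \emph{hubs}, a finite set $\cL$ of \emph{items}, and a nonempty set $\Gamma(L)\subseteq S$ for every item $L$. For $U\subseteq S$, put $\cL[U]=\{L\in\cL:\Gamma(L)\subseteq U\}$. A \emph{fractional assignment} is a nonnegative matrix $x=(x_{L,h})$ such that $\sum_hx_{L,h}=1$ for every item $L$, and $x_{L,h}=0$ whenever $h\notin\Gamma(L)$. For $a\colon\cL\to\R_{\ge0}$, we write
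\[
 a(\cL')=\sum_{L\in\cL'}a(L)\quad(\cL'\subseteq\cL),
 \qquad
 a(x_h)=\sum_{L\in\cL}a(L)\,x_{L,h}\quad(h\in S),
\]
and call $a(x_h)$ the \emph{$a$-load} of $h$.

\begin{theorem}[Selecting agents for the hubs]
\label{thm:hubs}
Consider a hub system with $s\ge1$ hubs and functions $a_i,b_i\colon\cL\to\R_{\ge0}$, $i\in[n]$, such that
\[
 a_i(\cL[U])\le|U|\quad(i\in[n],\ U\subseteq S)
 \qquad\text{and}\qquad
 \frac1n\sum_{i=1}^nb_i(\cL)\le t.
\]
If $D>t$ and $n(1-t/D)^s\ge s$, then there are distinct indices $i_h\in[n]$, $h\in S$, and a fractional assignment $x$ such that
\[
 a_{i_h}(x_h)\le1\quad(h\in S)
 \qquad\text{and}\qquad
 \sum_{h\in S}b_{i_h}(x_h)\le D.
\]
\end{theorem}

In the application, $a_i$ measures the work that agent $i$ does itself, while $b_i$ counts the items that it must pass on to other agents.

\subsection{Why additive costs, and why so many agents}
\label{sec:why}

\parhead{Additivity.}
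The theorem for trees in~\cite{ABBGLR} holds for all monotone costs. On general graphs, no number of agents with monotone costs suffices even for $q=2$. Take the complete bipartite graph with sides $\{u_0,u_1\}$ and $\{0,1\}^n$. Let $\cP_i$ put each string $z$ in the same part as $u_{z_i}$, and let a set cost $0$ to agent $i$ if it lies in a part of $\cP_i$, and $1$ otherwise. All shares are $0$. However, for any choice of one part from each $\cP_i$, some string lies in none of the chosen parts. (Coordinate partitions were used in a similar way, without a graph, in~\cite{LWZ}.) This graph becomes a tree after one vertex is deleted. Hence, for monotone costs, the loss in the number of parts cannot be bounded in terms of the treewidth or the feedback vertex number.

\parhead{Two kinds of burden.}
On a graph of bounded degree, every agent can cut a fixed spanning tree into $O(q)$ acceptable pieces, and then $O(q)$ agents suffice by~\cite{ABBGLR}. The difficulty comes from vertices of high degree. Their owners must absorb a large number of small components, so we would like to give each such vertex to an agent with spare capacity there. That agent may, however, find many pendant vertices at this place expensive, and each pendant vertex that it refuses occupies a further agent. The two requirements can conflict at a constant fraction of the high-degree vertices. This is the source of the lower bound in Theorem~\ref{thm:ordinal}.

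\subsection{Proof strategy}
\label{sec:strategy}

Scale every share to $1$. We first decompose the graph with respect to the \emph{average} cost. This produces a small set $S$ of hubs, a small number of cheap connected pieces, and an arbitrary number of cheap components of $G-S$. A piece that is cheap on average is acceptable to most agents, so only the components of $G-S$ cause difficulty.

For a given agent, at most $q$ of these components contain a whole part of its benchmark partition; we call them exceptional. The other components satisfy the Hall-type inequalities of Theorem~\ref{thm:hubs}. An exceptional component assigned to the agent's hub is passed to an additional agent. An arbitrary choice of owners for $s$ hubs could therefore require about $sq$ additional agents.

Theorem~\ref{thm:hubs} saves a logarithmic factor. Each agent describes a fractional assignment by a vector of weights on the hubs. Any $s$ of these assignments can be merged so that every agent receives, at one hub, no more of any item than it proposed for that hub. It remains to find $s$ agents whose proposals place few exceptional items on each hub, relative to a common threshold for that hub. A random vector of thresholds provides them.

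For the lower bound on grids, we place $n$ expensive vertices on the far side of the grid, so that every bundle must contain one of them. At least two bundles must then cross the grid from a corner. Each agent sees a sequence of walls, on the left or on the right according to a binary word. Planarity forces two different agents to hit logarithmically many walls between them, although either agent alone could route all bundles around its own walls.

\subsection{Related work}
\label{sec:related}

\parhead{Maximin shares of chores.}
Without connectivity constraints, that is, on complete graphs, Hosseini, Searns, and Segal-Halevi~\cite{HSS} obtained the ordinal guarantee $q=\lfloor3n/4\rfloor$, and Garg, Huang, and Segal-Halevi~\cite{GHS} raised it to $\lfloor9n/11\rfloor$. In the same setting, Lin et al.~\cite{LLTWZ} proved that $(1+\varepsilon)$-MMS allocations exist once $n$ is large enough. Theorems~\ref{thm:ordinal} and~\ref{thm:two}(b) show that neither kind of guarantee survives under connectivity constraints. On cycles, Xiao, Qiu, and Huang~\cite{XQH} noted that the ratio $3/2$ is attainable and proved that $7/6$ is optimal for three agents. The ordinal guarantee $q=n-1$ on cycles follows from~\cite{ABBGLR}.

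\parhead{Goods on graphs.}
Approximate connected MMS allocations of goods on several graph classes were obtained by Bla\v{z}ej et al.~\cite{BDLPR}. Ordinal guarantees for divisible goods on a graph, with monotone valuations, were given in terms of the feedback vertex number by Elkind, Segal-Halevi, and Suksompong~\cite{ESS}, and in terms of the treewidth by Bei, Hummel, and Suksompong~\cite{BHS}. These are packing results and do not address the requirement that every chore be allocated.

\parhead{Methods.}
Several of our tools are adapted from earlier work. Lemma~\ref{lem:crown} is a variant of the balanced crown decomposition of Casel et al.~\cite{CFINZ}, and Lemma~\ref{lem:round} is the basic-solution argument of Lenstra, Shmoys, and Tardos~\cite{LST}. The representation of fractional assignments by weights in Lemma~\ref{lem:weights} is known from matching and scheduling~\cite{AZM,LLMV}. Lemma~\ref{lem:merge} uses the assignment problem in the same way as the theorem on covering space by translated cones of a regular fan; see~\cite{JR}. The logarithmic accumulation of cost in our grid construction was suggested by the lower bound for confluent flows in~\cite{CKLRSV}. We include proofs of all the versions that we need.

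\subsection{Organization}
Section~\ref{sec:prelim} contains the facts on fractional assignments and the graph decomposition. In Section~\ref{sec:reduction} we prove Theorem~\ref{thm:eps}(a) and deduce the upper bound in Theorem~\ref{thm:ordinal} from Theorem~\ref{thm:hubs}, whose proof occupies Section~\ref{sec:hubs}. The corresponding lower bounds are in Section~\ref{sec:sharp}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and Section~\ref{sec:open} poses some questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Normalization}
An instance is \emph{$q$-normalized} if every agent $i$ has a connected partition $\cP_i$ into at most $q$ parts, each of $\kappa_i$-cost at most $1$. In particular, $\kappa_i(V(G))\le q$, and every vertex costs at most $1$.

If $\MMS_i(G,q)=0$ for some $i$, then $\kappa_i$ vanishes and agent $i$ can take the whole graph. Otherwise, dividing each $\kappa_i$ by $\MMS_i(G,q)$ gives a $q$-normalized instance. To prove a guarantee of $\alpha\MMS_i(G,q)$, it therefore suffices to find an allocation with all costs at most $\alpha$ in every $q$-normalized instance. Conversely, a $q$-normalized instance with no such allocation refutes the guarantee.

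\subsection{Fractional assignments}

\begin{lemma}[Balancing]
\label{lem:balance}
For every hub system and every $a\colon\cL\to\R_{\ge0}$, there is a fractional assignment $x$ with the following property. If $\tau\in\R$ and $U=\{h\in S:a(x_h)>\tau\}$, then $x_{L,h}=0$ for all $h\in U$ and $L\notin\cL[U]$. Consequently, $\sum_{h\in U}a(x_h)=a(\cL[U])$.
\end{lemma}

\begin{proof}
Choose $x$ minimizing $\sum_ha(x_h)^2$. If $a(L)>0$ and $x_{L,h}>0$, then $h$ has minimum load in $\Gamma(L)$; otherwise, moving a little of $L$ to a hub of smaller load would decrease the sum. Reassign each item with $a(L)=0$ to a hub of minimum load in $\Gamma(L)$, which changes no load. Now $x_{L,h}>0$ and $h\in U$ imply $\Gamma(L)\subseteq U$.
\end{proof}

We call such an assignment \emph{balanced for $a$}. An item $L$ is \emph{split} by $x$ if $x_{L,h}>0$ for at least two hubs $h$.

\begin{lemma}[Rounding]
\label{lem:round}
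Let $x$ be a fractional assignment, and let $f_h,g_h\colon\cL\to\R_{\ge0}$ for $h\in S$. There is a fractional assignment $x'$ that splits at most $|S|$ items and satisfies
\[
 f_h(x'_h)\le f_h(x_h)\quad(h\in S),\qquad \sum_hg_h(x'_h)\le\sum_hg_h(x_h).
\]
\end{lemma}

\begin{proof}
Minimize $\sum_hg_h(x'_h)$ over the fractional assignments $x'$ with $f_h(x'_h)\le f_h(x_h)$ for all $h$. This linear program, in the variables $x'_{L,h}$ with $h\in\Gamma(L)$, is feasible and bounded. It has $|\cL|+|S|$ constraints besides nonnegativity, so a basic optimal solution has at most $|\cL|+|S|$ positive variables. Every item accounts for at least one of them, and every split item for at least two.
\end{proof}

\subsection{Decomposing the graph}
Let $S\subseteq V(G)$, and let $\cC$ be a family of components of $G-S$, each with a neighbour in $S$. We identify components with their vertex sets. The \emph{hub system of $(S,\cC)$} has hub set $S$, and its items are the members of $\cC$ and the singletons $\{h\}$, $h\in S$. For $L\in\cC$, the set $\Gamma(L)$ consists of the neighbours of $L$ in $S$, and $\Gamma(\{h\})=\{h\}$.

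\begin{lemma}[Decomposition]
\label{lem:crown}
Let $q\ge1$ and $0<\lambda\le1$, and let $\mu$ be an additive cost with $\mu(V(G))\le q$. There are a set $S\subseteq V(G)$ with $|S|\le q/\lambda$ and a partition $\cC\cup\cR$ of $V(G)\setminus S$ into connected sets of cost at most $2\lambda$, such that $|\cR|\le4q/\lambda$ and every member of $\cC$ is a component of $G-S$ with a neighbour in $S$.
\end{lemma}

\begin{proof}
If $\mu(V(G))\le\lambda$, take $S=\varnothing$, $\cC=\varnothing$, and $\cR=\{V(G)\}$. Otherwise, let $T$ be a depth-first search tree of $G$. Write $T_v$ for the set formed by $v$ and its descendants, and put $K=\{v:\mu(T_v)>\lambda\}$. Then $T[K]$ is a subtree containing the root. It has at most $q/\lambda$ childless vertices $v$, because their sets $T_v$ are disjoint. Hence $K$ can be partitioned into at most $q/\lambda$ paths. Every edge of $G$ joins a vertex to one of its ancestors. Therefore each component of $G-K$ is a set $T_v$ with $v\notin K$, and has cost at most $\lambda$.

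Consider the hub system of $K$ and all components of $G-K$, and let $x$ be balanced for $\mu$. The loads sum to $\mu(V(G))\le q$. Let $S$ be the set of hubs of load greater than $\lambda$, so that $|S|\le q/\lambda$. Let $\cC$ consist of the components $L$ of $G-K$ with $\Gamma(L)\subseteq S$; these are also components of $G-S$. By Lemma~\ref{lem:balance}, every item with $\Gamma(L)\not\subseteq S$ is assigned entirely to $K\setminus S$. It remains to group these items into the family $\cR$.

Deleting $S$ from our paths leaves at most $q/\lambda+|S|$ paths. Cut each of them greedily into segments, ending a segment when its total load exceeds $\lambda$ or the path ends. Every segment has load at most $2\lambda$. At most $q/\lambda-|S|$ segments have load greater than $\lambda$, and each path has at most one other segment. Thus there are at most $2q/\lambda$ segments.

Regard each segment as a single hub, available to the remaining items $L$ for which $\Gamma(L)$ meets it. By Lemma~\ref{lem:round}, we can reassign these items, without increasing the load of any segment, so that at most $2q/\lambda$ of them are split. A singleton $\{v\}$ with $v\in K\setminus S$ is necessarily assigned to its own segment. Hence the unsplit items assigned to one segment form a connected set of cost at most $2\lambda$. These sets, together with the split items, form $\cR$.
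\end{proof}

\section{From hub systems to connected allocations}
\label{sec:reduction}

Fix a $q$-normalized instance with $n$ agents and a number $0<\lambda\le1/4$. A bar denotes the average over the agents; for example, $\bar\kappa=\frac1n\sum_i\kappa_i$. Apply Lemma~\ref{lem:crown} to $\bar\kappa$, and let $\cL$ be the set of items of the hub system of $(S,\cC)$.

\subsection{Exceptional components}
A component $L\in\cC$ is \emph{exceptional for $i$} if it contains a part of $\cP_i$. The items $\{h\}$, $h\in S$, are never exceptional. For $L\in\cL$, define
\[
 \bigl(a_i(L),b_i(L)\bigr)=
 \begin{cases}
  (0,1)&\text{if $L$ is exceptional for $i$,}\\
  (\kappa_i(L),0)&\text{otherwise.}
 \end{cases}
\]

\begin{lemma}
\label{lem:hall}
For every agent $i$, we have $a_i(\cL[U])\le|U|$ for all $U\subseteq S$, and $a_i(\cL)+b_i(\cL)\le q$.
\end{lemma}

\begin{proof}
Let $L\in\cL[U]$ be non-exceptional for $i$, and let $P\in\cP_i$ meet $L$. We claim that $P$ meets $U$. This is clear if $L=\{h\}$ with $h\in U$. If $L\in\cC$, then $P\not\subseteq L$, so the connected set $P$ contains a vertex of $\Gamma(L)\subseteq U$.

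The items are disjoint, and each part costs at most $1$. Hence $a_i(\cL[U])$ is at most the number of parts meeting $U$, which is at most $|U|$. In particular, $a_i(\cL)$ is at most the number of parts meeting $S$. On the other hand, $b_i(\cL)$ is at most the number of parts disjoint from $S$.
\end{proof}

\begin{lemma}[Completion]
\label{lem:complete}
Let $\alpha\ge1$. Suppose that distinct agents $i_h$, $h\in S$, and a fractional assignment $x$ satisfy $a_{i_h}(x_h)\le\alpha$ for every $h$, and
\begin{equation}
 \sum_{h\in S}b_{i_h}(x_h)+\frac{6q}{\lambda}\le(1-2\lambda)n.
 \label{eq:budget}
\end{equation}
Then there is a connected allocation in which every agent has cost at most $\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:round}, we may assume that $x$ splits at most $|S|$ items. Give agent $i_h$ all items $L$ with $x_{L,h}=1$ that are not exceptional for it. They include $\{h\}$, so their union is connected, and it costs the agent at most $a_{i_h}(x_h)\le\alpha$.

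The unallocated vertices are partitioned into the members of $\cR$, at most $|S|$ split items, and at most $\sum_hb_{i_h}(x_h)$ further items. Since $|\cR|+2|S|\le6q/\lambda$, the number of these pieces plus the number of agents already used is at most $(1-2\lambda)n$. Each piece is connected and has $\bar\kappa$-cost at most $2\lambda$. By Markov's inequality, it costs at most $1$ to at least $(1-2\lambda)n$ agents. We can therefore give the pieces, one at a time, to unused agents for whom they cost at most $1$.
\end{proof}

An owner is easy to find for a hub whose average load is noticeably below $\alpha$.

\begin{lemma}
\label{lem:markov}
Let $0<\eta<1$ and $\alpha>0$, and let $x$ be a fractional assignment. If $\bar a(x_h)\le(1-\eta)\alpha$, then at least $\eta n/2$ agents $i$ satisfy
\[
 a_i(x_h)\le\alpha\qquad\text{and}\qquad b_i(x_h)\le\frac2\eta\,\bar b(x_h).
\]
\end{lemma}

\begin{proof}
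By Markov's inequality, the first condition fails for at most $(1-\eta)n$ agents, and the second for at most $\eta n/2$ agents.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:eps}\textup{(a)}]
Take $\lambda=1/4$, $\eta=\varepsilon/2$, and $\alpha=1+\varepsilon$, so that $(1-\eta)\alpha\ge1$. Let $x$ be balanced for $\bar a$. If the set $U$ of hubs with $\bar a$-load greater than $1$ were nonempty, Lemma~\ref{lem:balance} would give $\bar a(\cL[U])>|U|$, contrary to Lemma~\ref{lem:hall}. Thus Lemma~\ref{lem:markov} applies to every hub. Since $\eta n/2\ge14q\ge|S|$, we can choose distinct agents $i_h$ satisfying its conclusion. The left-hand side of~\eqref{eq:budget} is then at most
\[
 \frac4\varepsilon\,\bar b(\cL)+24q\le\frac{28q}{\varepsilon}\le\frac n2,
\]
and Lemma~\ref{lem:complete} gives the allocation.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ordinal}]
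Fix $\gamma>0$, let $q$ be sufficiently large in terms of $\gamma$, and put
\[
 n=\Bigl\lceil\frac{(1+2\gamma)q^2}{4\ln q}\Bigr\rceil,\qquad
 D=\frac{(1+\gamma)q^2}{4\ln q},\qquad
 \lambda=\eta=q^{-1/4}.
\]
Let $x$ be balanced for $\bar a$, and let $U=\{h\in S:\bar a(x_h)>1-\eta\}$. Write $s=|U|$ and $t=\bar b(\cL)$. By Lemma~\ref{lem:hall},
\[
 (1-\eta)s+t\le\bar a(\cL)+\bar b(\cL)\le q.
\]
Hence $t\le q<D$, $s\le2q$, and $st\le q^2/(4(1-\eta))$. Using $\ln(1-y)\ge-y/(1-y)$ for $0\le y<1$, we obtain
\[
 n\Bigl(1-\frac tD\Bigr)^s
 \ge n\exp\Bigl(-\frac{q^2}{4(1-\eta)(D-q)}\Bigr)
 =q^{\,2-1/(1+\gamma)-o(1)}
 \ge2q\ge s.
\]

If $U\ne\varnothing$, apply Theorem~\ref{thm:hubs} to the hubs $U$ and the items $\cL[U]$, and replace $x$ on these items by the resulting assignment. No other item has a positive share at a hub of $U$, by Lemma~\ref{lem:balance}, and the shares at hubs outside $U$ are unchanged. We thus have distinct agents $i_h$, $h\in U$, with $a_{i_h}(x_h)\le1$ and $\sum_{h\in U}b_{i_h}(x_h)\le D$.

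For each hub outside $U$, choose an agent by Lemma~\ref{lem:markov} with $\alpha=1$. All chosen agents can be kept distinct, because $\eta n/2\ge q^{5/4}\ge|S|$. The left-hand side of~\eqref{eq:budget} is at most
\[
 D+\frac{2q}{\eta}+\frac{6q}{\lambda}=D+8q^{5/4}\le(1-2\lambda)n.
\]
Lemma~\ref{lem:complete} now gives $\nu(q)\le n$. Since $\gamma$ was arbitrary, the bound follows.
\end{proof}

\section{Selecting agents for the hubs}
\label{sec:hubs}

In this section, $(S,\cL)$ is an arbitrary hub system with $s\ge1$ hubs.

\subsection{Proportional assignments}
A vector $w\in\R_{>0}^S$ defines a fractional assignment $x^w$ by
\[
 x^w_{L,h}=\frac{w_h}{\sum_{g\in\Gamma(L)}w_g}\qquad(h\in\Gamma(L)).
\]

\begin{lemma}
\label{lem:weights}
Let $a\colon\cL\to\R_{\ge0}$ satisfy $a(\cL[U])\le|U|$ for all $U\subseteq S$, and let $\delta>0$. There is $w\in\R_{>0}^S$ with $a(x^w_h)\le1+\delta$ for every $h$.
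\end{lemma}

\begin{proof}
For $u\in\R_{\ge0}^S$, put
\[
 \Phi(u)=(1+\delta)\sum_{h\in S}u_h+\sum_{L\in\cL}a(L)\ln\sum_{g\in\Gamma(L)}e^{-u_g}.
\]
With $U_\tau=\{h:u_h>\tau\}$, the hypothesis gives
\[
 \sum_La(L)\min_{g\in\Gamma(L)}u_g=\int_0^\infty a(\cL[U_\tau])\,d\tau\le\int_0^\infty|U_\tau|\,d\tau=\sum_hu_h.
\]
Since $\ln\sum_ge^{-u_g}\ge-\min_gu_g$, it follows that $\Phi(u)\ge\delta\sum_hu_h$. Hence $\Phi$ attains its minimum on $\R_{\ge0}^S$ at some point $u$. Put $w_h=e^{-u_h}$. Every coordinate of $u$ can be increased within the domain, so
\[
 0\le\frac{\partial\Phi}{\partial u_h}(u)=1+\delta-a(x^w_h).\qedhere
\]
\end{proof}

The next lemma merges $s$ proportional assignments. Its conclusion holds item by item, which allows us to control $a_i$ and $b_i$ at the same time.

\begin{lemma}[Merging]
\label{lem:merge}
Let $I$ be a set of $s$ indices, and let $w^i\in\R_{>0}^S$ for $i\in I$. There are a bijection $h\mapsto i_h$ from $S$ to $I$ and a vector $w\in\R_{>0}^S$ such that
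\[
 x^w_{L,h}\le x^{w^{i_h}}_{L,h}\qquad(L\in\cL,\ h\in S).
\]
\end{lemma}

\begin{proof}
Choose the bijection to maximize $\sum_h\ln w^{i_h}_h$. By linear programming duality for the assignment problem, there are real numbers $\sigma_i$ and $p_h$ such that $\ln w^i_h\le\sigma_i+p_h$ for all $i$ and $h$, with equality when $i=i_h$. Put $w_h=e^{p_h}$. For $h\in\Gamma(L)$ and $i=i_h$, we have
\[
 x^{w^i}_{L,h}=\frac{w^i_h}{\sum_{g\in\Gamma(L)}w^i_g}
 \ge\frac{e^{\sigma_i}w_h}{\sum_{g\in\Gamma(L)}e^{\sigma_i}w_g}=x^w_{L,h}.\qedhere
\]
\end{proof}

\subsection{Common thresholds}
For $y\in\R_{\ge0}^S$, write $|y|=\sum_hy_h$. Inequalities between vectors are coordinatewise.

\begin{lemma}
\label{lem:threshold}
Let $y^1,\ldots,y^n\in\R_{\ge0}^S$ satisfy $\frac1n\sum_i|y^i|\le t<D$. There is $\theta\in\R_{\ge0}^S$ with $|\theta|\le D$ such that $y^i\le\theta$ for at least $n(1-t/D)^s$ indices $i$.
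\end{lemma}

\begin{proof}
Choose $\theta$ uniformly from the $s$-dimensional simplex $\Delta=\{\theta\ge0:|\theta|\le D\}$. If $|y|\le D$, then $\{\theta\in\Delta:\theta\ge y\}$ is a translate of $(1-|y|/D)\Delta$; otherwise this set is empty. Hence $\Pr(y^i\le\theta)=f(|y^i|)$, where $f(z)=\max\{0,1-z/D\}^s$. The function $f$ is convex and nonincreasing. By Jensen's inequality, the expected number of indices with $y^i\le\theta$ is at least $nf(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
Let $\delta>0$. For each $i$, apply Lemma~\ref{lem:weights} to $a_i$ to obtain $w^i$, and put $y^i_h=b_i(x^{w^i}_h)$. Then $|y^i|=b_i(\cL)$. By Lemma~\ref{lem:threshold}, there are a vector $\theta$ with $|\theta|\le D$ and a set $I$ of $s$ indices such that $y^i\le\theta$ for all $i\in I$. Apply Lemma~\ref{lem:merge} to $I$, and let $x=x^w$. Then
\[
 a_{i_h}(x_h)\le1+\delta\quad(h\in S),
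 \qquad
 \sum_hb_{i_h}(x_h)\le\sum_hy^{i_h}_h\le|\theta|\le D.
\]
Now let $\delta\to0$. There are finitely many injections $S\to[n]$, and the set of fractional assignments is compact. Along a suitable sequence, the injection is constant and the assignments converge. The limit has the required properties.
\end{proof}

\section{Sharpness}
\label{sec:sharp}

\subsection{The construction}
\label{sec:construction}
Let $S$ be a set of $s$ hubs, let $m\ge2$, and let $F_1,\ldots,F_n\subseteq S$. Attach $m$ leaves to every hub. Add further vertices, called \emph{connectors}, each adjacent to a nonempty set of hubs and to nothing else. The graph is bipartite, and in both applications below it is connected. For a number $\zeta>0$, the costs of agent $i$ are as follows.
\begin{itemize}
\item A hub costs $0$ if it lies in $F_i$, and $1$ otherwise.
\item A leaf costs $1$ if its hub lies in $F_i$, and $0$ otherwise.
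\item A connector costs $\zeta$ if it has a neighbour in $F_i$, and $0$ otherwise.
\end{itemize}
We shall ensure that every hub is adjacent to at most $1/\zeta$ connectors. The instance is then $q$-normalized for every $q\ge s+m\max_i|F_i|$. Indeed, agent $i$ makes every leaf at a hub of $F_i$ a singleton part and forms one part around each hub. Every other leaf joins its hub, and every connector joins a neighbouring hub, chosen from $F_i$ if possible.

Consider a connected allocation in which every agent has cost less than $2$. Let $i_h$ be the owner of the hub $h$, and put $A=\{h\in S:h\in F_{i_h}\}$. A leaf or connector either forms a singleton bundle or shares a bundle with one of its neighbours. For $h\in A$, the agent $i_h$ owns at most one leaf at $h$, so at least $m-1$ of these leaves are singleton bundles. Therefore
\begin{equation}
 |A|\le\frac n{m-1}.
 \label{eq:A}
\end{equation}
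Every hub outside $A$ costs its owner $1$. In particular, the agents $i_h$, $h\in S\setminus A$, are distinct.

\subsection{Exact shares}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ordinal}]
Fix $0<\gamma<1/10$, and let $\rho=e^{-1-\gamma}$, so that $\rho>2\gamma$. For large $q$, put
\[
 s=\lfloor q/2\rfloor,\quad k=\lceil\ln s\rceil,\quad m=\lfloor s/k\rfloor,\quad r=\lceil\gamma s\rceil,\quad n=\lfloor(\rho-2\gamma)s(m-1)\rfloor.
\]
We first find $k$-element sets $F_1,\ldots,F_n\subseteq S$ such that
\begin{equation}
 \bigl|\{i:F_i\subseteq W\}\bigr|<r\qquad\text{for every $W\subseteq S$ with $|W|\le\rho s$.}
 \label{eq:expand}
\end{equation}
Choose them independently and uniformly at random. For a fixed such $W$, we have $\Pr(F_i\subseteq W)\le\rho^k\le s^{-1-\gamma}$. Since $n\le s^2$, the probability that~\eqref{eq:expand} fails is at most
\[
 2^s\binom nr s^{-(1+\gamma)r}\le2^s\Bigl(\frac{e}{\gamma s^{\gamma}}\Bigr)^{r}=o(1).
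\]

Use these sets in the construction, with $n+1$ connectors of neighbourhood $X$ for every nonempty $X\subseteq S$, and with $\zeta=2^{-s}/(n+1)$. As $s+mk\le q$, the instance is $q$-normalized. Suppose that it has a connected allocation with all costs at most $1$. By~\eqref{eq:A}, we have $|A|+r\le\rho s$ for large $q$.

We construct sets $A=A_0\subset A_1\subset\cdots\subset A_r$ by adding one hub at a time. Given $A_{j-1}$, let $X=S\setminus A_{j-1}$, which is nonempty. One of the $n+1$ connectors with neighbourhood $X$ is not a singleton bundle, so it shares a bundle with some hub $h_j\in X$. Since $h_j\notin A$, the owner of this bundle already pays $1$ for $h_j$. The connector must therefore cost this agent nothing, which means that $F_{i_{h_j}}\subseteq A_{j-1}$. Put $A_j=A_{j-1}\cup\{h_j\}$.

The owners of $h_1,\ldots,h_r$ are distinct, and their sets $F_i$ all lie in $A_r$. This contradicts~\eqref{eq:expand}. Hence
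\[
 \nu(q)>n=\bigl(e^{-1-\gamma}-2\gamma-o(1)\bigr)\frac{q^2}{4\ln q},
\]
and letting $\gamma\to0$ completes the proof.
\end{proof}

\subsection{Shares with a tolerance}

\begin{proof}[Proof of Theorem~\ref{thm:eps}\textup{(b)}]
Fix $m\ge2$, let $s$ be large, and put $q=3s$ and $n=\lfloor ms/4\rfloor$. Include every hub in every $F_i$ independently with probability $1/m$. Given $Y\subseteq S$ with $|Y|\ge s/2$ and distinct agents $i_h$, $h\in Y$, call a pair $\{g,h\}\subseteq Y$ \emph{mutual} if $g\in F_{i_h}$ and $h\in F_{i_g}$. The number of mutual pairs is binomial, with mean at least $s^2/(10m^2)$. By the Chernoff bound, it is smaller than $s^2/(20m^2)$ with probability at most $\exp(-s^2/(80m^2))$. There are at most $(n+1)^s$ choices of $Y$ and the agents. Hence, for large $s$, we can fix the sets $F_i$ so that every choice has at least $s^2/(20m^2)$ mutual pairs. By another Chernoff bound, we may also require that $|F_i|\le2s/m$ for all $i$.

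Use the construction with $2n$ connectors for every pair of hubs and with $\zeta=1/(2ns)$. The instance is $q$-normalized. In a connected allocation with all costs less than $2$, the set $Y=S\setminus A$ has at least $s/2$ elements by~\eqref{eq:A}, and their owners are distinct. For each mutual pair $\{g,h\}$, at least $n$ of its connectors are not singleton bundles. They belong to $i_g$ or $i_h$, and each costs its owner $\zeta$. The at most $s$ owners of the hubs in $Y$ thus pay at least $s/(40m^2)$ for connectors, in addition to $1$ each for their hubs.

Consequently, with $\lfloor mq/12\rfloor$ agents, every connected allocation has an agent of cost at least $1+1/(40m^2)$. Taking $\varepsilon=1/(41m^2)$ and letting $m\to\infty$ proves the claim.
\end{proof}

\section{The ratio two}
\label{sec:two}

\subsection{Spanning trees of small degree}
We use the rainbow partition theorem in the following form.

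\begin{theorem}[Anholcer et al.~{\cite[Theorem~1.1]{ABBGLR}}]
\label{thm:rainbow}
Given $n$ connected partitions $\cP_1,\ldots,\cP_n$ of a tree, each with at most $n$ parts, the tree has a connected allocation $(B_i)_{i\in[n]}$ in which each $B_i$ is a subset of a part of $\cP_i$.
\end{theorem}

\begin{lemma}
\label{lem:subcubic}
Let $T$ be a tree of maximum degree at most three, with vertex costs in $[0,1]$ whose sum is at most a positive integer $n$. Then $T$ has a connected partition into at most $n$ parts of cost at most $2$.
\end{lemma}

\begin{proof}
We use induction on $n$. If the total cost is at most $2$, one part suffices, so assume that it is larger; then $n\ge3$. Root $T$ at a leaf, and let $v$ be a deepest vertex whose subtree $T_v$ has cost at least $1$. The vertex $v$ has at most two children, and the subtree of each costs less than $1$. If $T_v$ costs at most $2$, make it one part. Otherwise $v$ has two children, and cutting off the subtree of one of them divides $T_v$ into two parts of cost less than $2$. In either case, we have used $j\in\{1,2\}$ parts and removed cost at least $j$. If any vertices remain, they form a tree, to which we apply induction with $n-j$.
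\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(a)}]
We may assume that the instance is $n$-normalized. Apply Lemma~\ref{lem:subcubic} to the given spanning tree, once for each agent, and apply Theorem~\ref{thm:rainbow} to the resulting partitions. The nonempty bundles are connected in $G$, and each costs its owner at most $2$.
\end{proof}

\subsection{Square grids}
The grid of side $R$ has vertex set $[R]^2$, with two vertices adjacent when their Euclidean distance is $1$. For $r\in[R]$, put
\[
 H_r=\{(x,r):x\in[r]\},\qquad V_r=\{(r,y):y\in[r]\},\qquad \Lambda_r=H_r\cup V_r.
\]
The \emph{layers} $\Lambda_r$ are paths that partition the grid. Every edge lies in one layer or joins two consecutive layers.

\begin{lemma}[Routing]
\label{lem:route}
Let $p\le r$ and $r+p<r'\le R$. Let $X$ be a set of $p$ vertices of $\Lambda_r$, and let $Y$ be either $\{(x,r'):x\in[p]\}$ or $\{(r',y):y\in[p]\}$. There are $p$ disjoint $X$--$Y$ paths whose inner vertices lie in layers strictly between $\Lambda_r$ and $\Lambda_{r'}$.
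\end{lemma}

\begin{proof}
Work in the subgraph induced by $X$, $Y$, and the intermediate layers, of which there are at least $p$. From each vertex of $X$, draw a straight path across all intermediate layers, upwards if the vertex lies in $H_r$ and to the right otherwise. These $p$ paths are disjoint. Similarly, there are $p$ disjoint straight paths from $Y$ across all intermediate layers. A set of fewer than $p$ vertices misses one path of each family and one intermediate layer, so it does not separate $X$ from $Y$. Menger's theorem gives the required paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}\textup{(b)}]
Let $K=\lceil4\ln n\rceil$ and $\ell=16K$. There are words $z^1,\ldots,z^n\in\{0,1\}^\ell$ such that
\begin{equation}
 \bigl|\{k:z^i_k=1,\ z^j_k=0\}\bigr|\ge2K\qquad\text{for all }i\ne j.
 \label{eq:code}
\end{equation}
Indeed, for independent uniformly random words, Hoeffding's inequality bounds the failure probability for one ordered pair by $e^{-\ell/32}\le n^{-2}$.

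Define
\[
 p_0=\ell,\qquad p_k=p_{k-1}+\lceil p_{k-1}/200\rceil\quad(k\in[\ell]),\qquad r_k=400p_k\quad(0\le k\le\ell).
\]
For large $n$ we have $\ell\ge400$, and so $p_k\le(1+3/400)p_{k-1}$. Hence $p_\ell\le\ell e^{3\ell/400}=O(n^{0.48}\ln n)$, and we may assume that $p_\ell\le n$. With $C=400^2$, we also have
\begin{equation}
 r_k-r_{k-1}\ge2p_{k-1},\qquad r_k\le800p_{k-1}\le C(p_k-p_{k-1}).
 \label{eq:radii}
\end{equation}

Take the grid of side $R=r_\ell+n+1$. The $n$ \emph{roots} $(R,1),\ldots,(R,n)$ cost $K$ to every agent. The $\ell$ \emph{sources} $(1,r_0),\ldots,(\ell,r_0)$ cost $1$ to every agent. For $k\in[\ell]$, the $k$-th \emph{wall} of agent $i$ is $H_{r_k}$ if $z^i_k=1$, and $V_{r_k}$ if $z^i_k=0$. Each vertex of its own walls costs the agent $1$. All other costs are $0$.

\parhead{Every share is at most $K+C$.}
Fix an agent. For $k=0,\ldots,\ell$, we construct at most $p_k$ disjoint connected subsets of $[r_k]^2$ that cover all vertices of positive cost in $[r_k]^2$, so that each of them meets $\Lambda_{r_k}$ and costs at most $C$. For $k=0$, take the sources as singletons.

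Given the sets for $k-1$, choose a vertex of $\Lambda_{r_{k-1}}$ in each. By Lemma~\ref{lem:route} and~\eqref{eq:radii}, we can extend the sets along disjoint paths to vertices of $\Lambda_{r_k}$ outside the agent's $k$-th wall. The added vertices cost nothing. By~\eqref{eq:radii}, the wall itself can be cut into at most $p_k-p_{k-1}$ paths with at most $C$ vertices each. We add these as new sets.

After step $\ell$, use Lemma~\ref{lem:route} once more to extend the sets to distinct roots, and make each remaining root a singleton. All uncovered vertices now cost $0$, and we attach them one at a time to adjacent sets. The result is a connected partition into $n$ parts of cost at most $K+C$.

\parhead{Some agent pays at least $2K$.}
Suppose that a connected allocation has all costs less than $2K$. No bundle contains two roots, so each of the $n$ bundles contains exactly one. No bundle contains all sources. Hence two bundles $B_i$ and $B_j$ meet both $\Lambda_{r_0}$ and $\Lambda_R$. They contain disjoint paths $Q_i$ and $Q_j$ from $\Lambda_{r_0}$ to $\Lambda_R$ whose inner vertices lie strictly between these layers. Let $u_i,u_j$ be the ends of these paths in $\Lambda_{r_0}$. Name the agents so that $u_i$ precedes $u_j$ when $\Lambda_{r_0}$ is traversed from $(1,r_0)$, and let $v_i$ be the other end of $Q_i$.

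Consider an index $k$ with $z^i_k=1$ and $z^j_k=0$. We claim that $Q_i$ meets $H_{r_k}$ or $Q_j$ meets $V_{r_k}$. The path $Q_j$ meets $\Lambda_{r_k}$, so if it avoids $V_{r_k}$, it meets $H_{r_k}$. In that case $H_{r_k}\cup Q_j$ contains a path from $(1,r_k)$ to $u_j$. The layers $\Lambda_{r_0},\ldots,\Lambda_R$ are drawn in an L-shaped closed disc, and the distinct points $(1,r_k),u_i,u_j,v_i$ occur in this cyclic order on its boundary. Therefore this path meets $Q_i$. Since $Q_i$ and $Q_j$ are disjoint, the common vertex lies in $H_{r_k}$, which proves the claim.

Thus, in each of the at least $2K$ layers given by~\eqref{eq:code}, one of the two agents pays at least $1$. Adding the costs of their roots gives $\kappa_i(B_i)+\kappa_j(B_j)\ge4K$, a contradiction.

It follows that no connected $\alpha$-MMS allocation exists for $\alpha<2K/(K+C)$. Since $2K/(K+C)>2-C/\ln n$, the theorem holds with $c=C$.
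\end{proof}

\section{Open problems}
\label{sec:open}

\begin{problem}[Ratio two on all graphs]
Does every connected graph admit a connected $2$-MMS allocation for all additive costs? By Theorem~\ref{thm:two}(b), this would be best possible.
\end{problem}

\begin{problem}[The remaining gaps]
The two bounds in Theorem~\ref{thm:ordinal} differ by a factor of $e$. Is $\nu(q)$ asymptotic to $q^2/(4e\ln q)$? In Theorem~\ref{thm:eps}, do $O(q/\sqrt\varepsilon)$ agents suffice?
\end{problem}

\begin{problem}[Planar graphs]
The graphs of Section~\ref{sec:sharp} contain subdivisions of large complete graphs. On planar graphs, can $O(q)$ agents with additive costs always be held to their exact $1$-out-of-$q$ shares?
\end{problem}

\end{document}
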